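# The probability of an aligned block in noisy eroders

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the probability that a large block of cells is entirely in state 1, for a monotonic binary cellular automaton on $\mathbb Z^d$ that erodes ones and is perturbed by a small noise $\epsilon$. For every finite set, this probability is exponentially small in the least number of errors that fill the set in a slightly accelerated automaton. For each $1\le k\le d$, a condition on the speeds of fronts then gives the bound $\epsilon^{cR^k}$ for a cube of radius $R$, and a dual condition gives a matching lower bound. For Toom's majority rule in even dimension $d$, the exponent is $d/2$.

We also sort all eroders into three explicit types. Under totally asymmetric noise, minus the logarithm of the probability is respectively $O(R^{d-1})$, $R^d$ divided by a polylogarithmic factor, or of order $R^d$. In the plane this determines the asymptotics for every eroder, up to the power of the logarithm in the second type.

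## Introduction

Toom [To] proved that a monotonic binary cellular automaton (CA) that erases finite islands of ones keeps a phase dominated by zeros when a small noise is added. In a Gibbs measure, a cube of radius $R$ filled with ones has probability at most $e^{-cR^d}$. In the phases of Toom it can be much more likely.

Fernández and Toom [FT] showed this for totally asymmetric noise. They obtained the lower bound $\epsilon^{CR^{d-1}}$ for rules that also erode zeros and satisfy one of two conditions on the speeds of opposite fronts. They gave a planar rule that escapes both conditions, and indicated smaller exponents for some min–max rules.

Ponselet [Po] proved the upper bound $(C\epsilon)^{c\,\mathrm{diam}\,\Lambda+1}$ for connected sets $\Lambda$ in dimension 2. This fixes the order for the planar eroders covered by [FT] whose neighborhood makes balls connected. Hartarsky and Toninelli [HT] later proved exponential tails for clusters of ones, which give a bound exponential in the diameter in every dimension. Among the open questions of [Po] are the role of connectedness and the search for an argument that goes beyond the diameter when $d>2$. Toom's graphs are one-dimensional, so one graph cannot do this.

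We prove three theorems. Theorem 1 reduces the upper bound, for any eroder and any finite set, to a deterministic extremal problem. Theorem 2 solves that problem at each order $R^k$ under conditions on fronts. Theorem 3 is a classification with no hypothesis beyond erosion. It shows that the speed conditions of [FT] are unnecessary, and it reveals a regime with logarithmic corrections. For $d\ge3$, some rules remain whose exponent we can only place between $1$ and $d-1$.

## 1. Cellular automata, noise and fronts

### 1.1 Definitions and notations

Let $\mathcal U\subset\mathbb Z^d$ be finite and let $\varphi:\{0,1\}^{\mathcal U}\to\{0,1\}$ be monotonic and non-constant. Write $B_R=\{-R,\dots,R\}^d$, and fix an integer $\rho\ge1$ with $\mathcal U\subset B_\rho$. A *one-set* is a set $O\subset\mathcal U$ with $\varphi(\mathbf 1_O)=1$. A *zero-set* is a set $Z\subset \mathcal U$ that meets every one-set. We identify a configuration with its set of ones, so that one step of the CA is
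$$D(A)=\{x: x+O\subset A\text{ for some one-set }O\}.$$
The rule is an *eroder* if iterating $D$ empties every finite set. It is a *zero-eroder* if the same holds with the two states exchanged.

For $X\subset\mathbb Z^d\times\mathbb Z$, let $X_t$ be its section at time $t$. Let $[X]$ be the smallest set $K\supset X$ with $K_t\supset D(K_{t-1})$ for all $t$. It is the set of ones produced by errors at the points of $X$. It is the union of the sets $[X']$ over finite $X'\subset X$, and $[X]_t=X_t\cup D([X]_{t-1})$.

For an integer $M\ge1$, define $[X]^M$ in the same way, with the extra requirement
$$K_t\supset D(K_{t-1})+B_1\qquad\text{for } t\in M\mathbb Z .$$
This is the *accelerated* CA, in which ones gain one lattice unit every $M$ steps. For finite $\Lambda\subset\mathbb Z^d$, set
$$N(\Lambda)=\min\{|X|:\Lambda\subset[X]_0\},\qquad N_M(\Lambda)=\min\{|X|:\Lambda\subset[X]^M_0\}.$$

### 1.2 Noise

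An *$\epsilon$-noise* is a random set $E\subset\mathbb Z^{d+1}$ with $\mathbb P(A\subset E)\le\epsilon^{|A|}$ for all finite $A$. In any process of Toom's class $M_\epsilon^{(0)}$ used in [Po], the errors form an $\epsilon$-noise and the ones lie in $[E]$. Upper bounds on $\mathbb P(\Lambda\subset[E]_0)$ therefore hold for all these processes at all times, and for the invariant measure $\mu^{(0)}_{\rm inv}$.

*Totally asymmetric noise* is the case where $E$ contains each point independently with probability $\epsilon$. Then $[E]_0$ has law $\mu^{(0)}_{\rm inv}$, and we write
$$I_\epsilon(\Lambda)=-\log\mathbb P(\Lambda\subset[E]_0).$$
Every invariant measure dominates $\mu^{(0)}_{\rm inv}$, so upper bounds on $I_\epsilon$ hold for all of them. By Harris's inequality, $I_\epsilon$ is subadditive. Also,
$$I_\epsilon(\Lambda)\le N(\Lambda)\log(1/\epsilon).\tag{1}$$

### 1.3 Speeds of fronts

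The CA maps $\{x:\langle p,x\rangle\le s\}$ to $\{x:\langle p,x\rangle\le s+V(p)\}$, where
$$V(p)=-\min_O\max_{y\in O}\langle p,y\rangle=-\max_Z\min_{y\in Z}\langle p,y\rangle .$$
The function $V$ is continuous, positively homogeneous and piecewise linear.

Toom's erosion theorem [To] states that $\varphi$ is an eroder if and only if $\bigcap_Z\operatorname{conv}Z=\varnothing$. Equivalently, no linear function lies below $V$. In the same way,
$$\Sigma:=\{a\in\mathbb R^d: V(p)\le\langle a,p\rangle\ \text{for all }p\}=-\bigcap_O\operatorname{conv}O$$
is empty exactly for zero-eroders.

Let $Q$ be a polytope with integer vertices and nonempty interior. Let $S_k(Q)$ be the set of $p\ne0$ such that the face of $Q$ maximizing $\langle p,\cdot\rangle$ has dimension at least $d-k$. This is the $k$-dimensional skeleton of the normal fan of $Q$. In particular $S_0(Q)$ is empty, $S_1(Q)$ consists of the facet normals, and $S_d(Q)=\mathbb R^d\setminus\{0\}$. We use a condition of retreat and a condition of advance.

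- $(\mathrm R_k)$: there are $Q$ and $a\in\mathbb R^d$ with $V(p)<\langle a,p\rangle$ on $S_k(Q)$.
- $(\mathrm A_k)$: there are $Q$ and $a\in\mathbb R^d$ with $V(p)>\langle a,p\rangle$ on $S_k(Q)$.

**Lemma 1.** *Condition $(\mathrm R_1)$ is equivalent to being an eroder, and $(\mathrm A_1)$ is equivalent to $\Sigma=\varnothing$.*

*Proof.* The facet normals of $Q$ are positively dependent, so $(\mathrm R_1)$ excludes a linear function below $V$.

Conversely, suppose there is no such function. Let $a$ minimize $g(a)=\max_{|p|=1}(\langle a,p\rangle-V(p))$. Then $g(a)>0$. The origin is in the convex hull of the maximizing vectors $p$, since otherwise $g$ could be decreased. Hence it is in the convex hull of the open set $\{p:V(p)<\langle a,p\rangle\}$. It is therefore interior to the convex hull of finitely many rational points $p_i$ of that set. Take for $Q$ a suitable multiple of $\{x:\langle p_i,x\rangle\le1\ \forall i\}$.

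The same argument applied to $-V$ gives the second claim. ∎

## 2. Results

### 2.1 Probability of a block of ones

**Theorem 1.** *Let $\varphi$ be an eroder in any dimension and let $M\ge1$. There exist $\epsilon_*,c>0$ such that, for every $\epsilon$-noise with $\epsilon\le\epsilon_*$ and every finite $\Lambda\subset\mathbb Z^d$,*
$$\mathbb P(\Lambda\subset[E]_0)\le\epsilon^{\,c\,N_M(\Lambda)}.$$

This is a converse to (1). Example 3 shows that $N_M$ cannot be replaced with $N$.

Let $H(\Lambda)$ be the minimum of $\sum_i(1+r_i)$ over all coverings of $\Lambda$ by cubes $x_i+B_{r_i}$. For a connected set, $H(\Lambda)\ge c(1+\operatorname{diam}\Lambda)$.

**Theorem 2.** *Let $1\le k\le d$. The constants $\epsilon_*,c,C>0$ below depend only on the rule.*

*(a) If $(\mathrm R_k)$ holds, then for every $\epsilon$-noise with $\epsilon\le\epsilon_*$, every finite $\Lambda$ and every $k$-dimensional affine subspace $\Pi$,*
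$$\mathbb P(\Lambda\subset[E]_0)\le\epsilon^{\,c\,|\Lambda\cap\Pi|}.$$

*(b) If $(\mathrm A_{d-k})$ holds, then $N(B_R)\le CR^k$ for all $R\ge1$.*

*(c) For every eroder, every $\epsilon$-noise with $\epsilon\le\epsilon_*$ and every finite $\Lambda$, one has $\mathbb P(\Lambda\subset[E]_0)\le\epsilon^{\,cH(\Lambda)}$.*

*In particular, $(\mathrm R_k)$ and $(\mathrm A_{d-k})$ together give $I_\epsilon(B_R)\asymp R^k\log(1/\epsilon)$, uniformly in $R\ge1$ and $\epsilon\le\epsilon_*$.*

When $\Sigma=\{a\}$, call $p\neq 0$ *marginal* if $V(p)=\langle a,p\rangle$. Every eroder has exactly one of the following types.

- **Type I:** $\Sigma$ is empty, or $\Sigma$ is a point and the set of marginal vectors has nonempty interior.
- **Type II:** $\Sigma$ is a point and the set of marginal vectors has empty interior.
- **Type III:** $\Sigma$ has more than one point.

In dimension 1 every eroder has type III.

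**Theorem 3.** *Let $\varphi$ be an eroder. There exist $\epsilon_*,\delta>0$ such that, for each $0<\epsilon\le\epsilon_*$, there are $c,C>0$ with the following bounds for all $R\ge2$:*
$$\begin{aligned}
&\text{type I:}&cR&\le I_\epsilon(B_R)\le CR^{d-1},\\
&\text{type II:}&\frac{cR^d}{(\log R)^{d-1}}&\le I_\epsilon(B_R)\le\frac{CR^d}{(\log R)^\delta},\\
&\text{type III:}&cR^d&\le I_\epsilon(B_R)\le CR^d .
\end{aligned}$$
*The upper bounds hold for every $0<\epsilon<1$.*

**Corollary 1.** *For a planar eroder and fixed small $\epsilon$, the quantity $I_\epsilon(B_R)$ is of order $R$, $R^2/(\log R)^{\Theta(1)}$ or $R^2$, according to the type. For type I, $I_\epsilon(\Lambda)\asymp H(\Lambda)$ uniformly over all finite $\Lambda\subset\mathbb Z^2$.*

*Proof.* Use Theorem 3, Theorem 2(c) and the subadditivity of $I_\epsilon$. ∎

**Remark.** Gibbs measures give probability at most $e^{-c|\Lambda|}$ to any fixed pattern on $\Lambda$ [Po, Chapter 6]. So, for types I and II and every totally asymmetric noise with $0<\epsilon<1$, no invariant measure is Gibbsian. For type III at low noise, cubes of ones cannot detect non-Gibbsianness of $\mu^{(0)}_{\rm inv}$.

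### 2.2 Examples

**Example 1 (threshold rules).** Let $\mathcal U=\{0,e_1,\dots,e_d\}$ and $2\le r\le d+1$. Let $\varphi=1$ when at least $r$ neighbors are in state 1. Let $-a$ be the barycenter of $\mathcal U$. Then $\langle a,p\rangle-V(p)$ is the $r$-th smallest of the $d+1$ numbers $\langle p,y+a\rangle$, $y\in\mathcal U$. These numbers sum to zero and are not all zero.

On $S_{r-1}(\operatorname{conv}\mathcal U)$ their maximum is attained at least $d+2-r$ times, so the $r$-th smallest is positive. On $S_{d+1-r}(-\operatorname{conv}\mathcal U)$ their minimum is attained at least $r$ times, so it is negative. Hence
$$I_\epsilon(B_R)\asymp R^{\,r-1}\log(1/\epsilon).$$
Every exponent $1,\dots,d$ occurs. For even $d$, the majority rule has exponent $d/2$, which lies strictly between the earlier bounds $1$ and $d-1$ when $d\ge4$.

**Example 2.** The planar rule left open in [FT, Example 3] is an eroder and a zero-eroder. It has type I, so $I_\epsilon(B_R)\asymp R$.

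**Example 3.** For $\varphi=\omega_0\wedge(\omega_{e_1}\vee\omega_{e_2})$ on $\mathbb Z^2$, we have $V(p)=-\max(0,\min(p_1,p_2))$. This eroder has type I without being a zero-eroder, and $I_\epsilon(B_R)\asymp R$. Yet $N(B_R)=|B_R|$, because a cell can be in state 1 only after an error at its own site.

**Example 4.** On $\mathbb Z^2$, let $\varphi=1$ when the cell and at least three of its four nearest neighbors are in state 1. Then $V(p)=-\min(|p_1|,|p_2|)$, and the rule is an eroder of type II. Here
$$I_\epsilon(B_R)\asymp R^2/\log R .$$
The lower bound is in Theorem 3. For the upper bound, take $\ell$ maximal with $\epsilon^\ell\ge R^{-1/2}$. At time $-R$, require errors on a square grid of walls of thickness 2 and period $\ell$ in $B_{2R}$. This takes $O(R^2/\ell)$ errors, and the walls persist as far as $B_R$ at time $0$ is concerned. A full row of errors along the lower wall of a square joins that wall permanently. Such a row appears with probability at least $R^{-1/2}$ at each step. So all the squares are filled by time $0$ with probability tending to 1.

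## 3. Proof of Theorem 1

### 3.1 Toom graphs along a path

Call $(x,t)$ and $(x',t')$ adjacent if $|t-t'|\le1$ and $|x-x'|_\infty\le2\rho$. For some $C_0$, at most $C_0^n$ connected sets of $n$ points contain a given point. A set $Y$ is *$\beta$-dense in $X$* if it is finite, nonempty and connected, and $|Y\cap X|\ge\beta|Y|$.

We use Toom's construction [To] in the following form. The set $Y$ is the vertex set of the graph built in [Po, Chapter 7]; see also [SST].

**Lemma 2 (Toom).** *For every eroder there is $\gamma\in(0,1]$ with the following property. Every $v\in[X]$ belongs to a set $Y$ that is $\gamma$-dense in $X$ and has no point later than $v$.*

Put $U=\mathcal U\times\{-1\}$. A *path of $n$ steps* is a sequence $v_0,\dots,v_n$ with $v_{i+1}\in v_i+U$. The next lemma adapts the way de Maere and Ponselet [dMP] attach Toom graphs to a path.

**Lemma 3.** *Let $0<\alpha\le1$. Suppose that $v_i+U$ meets $[X]$ for at least $\alpha(n+1)$ points of a path of $n$ steps. Then the path is contained in a set that is $(\gamma\alpha/2)$-dense in $X$.*

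*Proof.* For each such $i$ choose $w_i\in(v_i+U)\cap[X]$. These points have distinct times. Apply Lemma 2 to the latest one, obtaining $Y_1$. The times met by $Y_1$ form an interval of at most $|Y_1|$ integers, whose upper end is the time of that point. Apply Lemma 2 next to the latest $w_i$ earlier than this interval, and continue.

The sets $Y_j$ are disjoint, and their total size $s$ is at least $\alpha(n+1)$. Their union with the path is connected. It has at most $n+1+s\le2s/\alpha$ points, of which at least $\gamma s$ lie in $X$. ∎

A given set of at most $m$ points contains at least $\beta m$ errors with probability at most $2^m\epsilon^{\beta m}$. So Lemma 3 with $\alpha=1/2$ gives, for small $\epsilon$, all $v$ and all $n\ge1$,
$$\mathbb P(\text{some path of $n$ steps from $v$ lies in }[E])\le\sum_{m>n}(2C_0\epsilon^{\gamma/4})^m\le2^{-n}.\tag{2}$$

### 3.2 A path and its guide

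Set $\beta=\gamma/(8\rho M)$. Until the end of Section 3, "dense" means $\beta$-dense. In the next proof, one path follows another that acts as a guide, a device familiar from differential games [KS].

**Lemma 4.** *Let $E$ be finite, let $X$ be arbitrary, and let $v\in[E]\setminus[X]^M$. Then some set dense in $E\setminus X$ contains $v$ or meets $X$.*

*Proof.* Put $K=[E]$ and $K'=[E\setminus X]$. If $v\in K'$, use Lemma 2. Otherwise write $v=(x_0,t_0)$, $t_i=t_0-i$ and $z_0=x_0$. We construct points
$$v_i=(x_i,t_i)\in K\setminus K',\qquad (z_i,t_i)\notin[X]^M,$$
and stop as soon as $v_i\in X$.

Suppose $v_i\notin X$. Then $v_i\notin E$, so $x_i+O\subset K_{t_i-1}$ for some one-set $O$.

If $t_i\in M\mathbb Z$, obtain $z_i'$ from $z_i$ by moving one unit toward $x_i$ in each coordinate where they differ. Otherwise put $z_i'=z_i$. In both cases $z_i'\notin D([X]^M_{t_i-1})$. So we can choose $y\in O$ with $z_{i+1}:=z_i'+y\notin[X]^M_{t_i-1}$.

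If $x_i+y\notin K'_{t_i-1}$, put $x_{i+1}=x_i+y$. Otherwise call the step *forced*. Since $v_i\notin K'$, some $y'\in O$ has $x_i+y'\notin K'_{t_i-1}$, and we put $x_{i+1}=x_i+y'$. At a forced step, $v_i+U$ meets $K'$.

As $K$ has no point before the earliest error, the construction stops at some $v_n\in X$. The distances $h_i=|x_i-z_i|_\infty$ satisfy $h_0=0$, $h_n\ge1$ and
$$h_{i+1}\le\big(h_i-\mathbf 1_{\{t_i\in M\mathbb Z\}}\big)^++2\rho\,\mathbf 1_{\{\text{step $i$ is forced}\}}.$$
Let $m<n$ be the last index with $h_m=0$. Let $s$ be the number of forced steps among $m,\dots,n-1$. At least $(n-m)/M-1$ indices $i$ with $m<i<n$ have $t_i\in M\mathbb Z$. Therefore
$$1\le h_n\le2\rho s-\frac{n-m}M+1,$$
which gives $s\ge(n-m+1)/(4\rho M)$. By Lemma 3, the path $v_m,\dots,v_n$ lies in a set dense in $E\setminus X$. This set meets $X$ at $v_n$. ∎

### 3.3 Final estimates

We may intersect $E$ with a finite box and let the box grow at the end. So assume that $E$ is finite and that $\varnothing\neq\Lambda\subset[E]_0$. Fix an order on $\Lambda\times\{0\}$, and put $X^0=\varnothing$.

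Given $X^{j-1}$, stop if $\Lambda\subset[X^{j-1}]^M_0$. Otherwise let $v_j$ be the first point of $\Lambda\times\{0\}$ outside $[X^{j-1}]^M$. Among the sets that contain $v_j$ and are dense in $E\setminus X^{j-1}$, let $Y_j$ be one of maximal size. Put $X^j=X^{j-1}\cup Y_j$.

We must check that $Y_j$ exists. By Lemma 4, it suffices to show that no set $Y$ dense in $E\setminus X^{j-1}$ meets $X^{j-1}$. Suppose such a $Y$ meets $Y_i$, with $i<j$. Then $Y_i\cup Y$ is connected, contains $v_i$, and is strictly larger than $Y_i$. Moreover,
$$|(Y_i\cup Y)\cap(E\setminus X^{i-1})|\ge|Y_i\cap(E\setminus X^{i-1})|+|Y\cap(E\setminus X^{j-1})|\ge\beta|Y_i\cup Y|.$$
This contradicts the maximality of $Y_i$.

The procedure stops after at most $|\Lambda|$ rounds. Let $X$ be the final set and let $n=\sum_j|Y_j|$. Then $n\ge|X|\ge N_M(\Lambda)$ and $|X\cap E|\ge\beta n$.

Each $v_j$ is determined by $Y_1,\dots,Y_{j-1}$. Hence there are at most $(2C_0)^n$ possible sequences $(Y_j)$ of total size $n$, the factor $2^n$ accounting for the list of sizes. If $4C_0\epsilon^{\beta/2}\le1/2$, we conclude that
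$$\mathbb P(\Lambda\subset[E]_0)\le\sum_{n\ge N_M(\Lambda)}(4C_0\epsilon^\beta)^n\le\epsilon^{\beta N_M(\Lambda)/2}.\qquad∎$$

## 4. Proof of Theorem 2

### 4.1 Grouping time steps

Assume $(\mathrm R_k)$. By Lemma 1 the rule is an eroder. Since $S_k(Q)$ meets the unit sphere in a compact set, we may take $a$ rational. We may then choose $M$ with $Ma\in\mathbb Z^d$ such that the monotonic CA
$$\widetilde D(A)=D^M(A)+B_1-Ma$$
has front speed
$$\widetilde V(p)=M\big(V(p)-\langle a,p\rangle\big)+|p|_1<0\qquad\text{on }S_k(Q).\tag{3}$$

Let $X$ be finite with $\Lambda\subset[X]^M_0$, and put $A_j=[X]^M_{jM}-jMa$. During a period of $M$ steps, an error influences only cells within distance $\rho M+1$. So there are sets $\widetilde X_j$ with
$$A_j\subset\widetilde D(A_{j-1})\cup\widetilde X_j,\qquad\sum_j|\widetilde X_j|\le C|X|.\tag{4}$$
Also $\Lambda\subset A_0$, and $A_j$ is empty for $j$ negative enough. By Theorem 1, parts (a) and (c) reduce to lower bounds on $\sum_j|\widetilde X_j|$.

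*Proof of (c).* Take $k=1$. By (3) and Lemma 1, $\widetilde D$ is an eroder. Let $\widetilde X$ be the space-time set with sections $\widetilde X_j$. Lemma 2, applied to $\widetilde D$, gives for each $x\in\Lambda$ a set $Y_x\ni(x,0)$ that is $\gamma$-dense in $\widetilde X$. Go through these sets by decreasing size, and keep each one that is disjoint from those already kept. Every $x\in\Lambda$ is then within distance $C|Y_{x'}|$ of some $x'$ whose set was kept. Summing over the kept sets gives $H(\Lambda)\le C\sum|Y_{x'}|\le C|\widetilde X|/\gamma$. ∎

### 4.2 A rank that the dynamics cannot increase

We now prove (a). Linear algebra is a known tool for extremal problems in bootstrap percolation [BBMR], and Beluhov [Be] bounds percolating seeds using difference equations and algebraic geometry. Here the vectors are monomials restricted to a variety whose directions at infinity, in the sense of Bergman [Bg], lie in $S_k(Q)$.

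Let $m=d-k$ and let $\mathcal V$ be the vertex set of $Q$. Write $z^x=\prod_i z_i^{x_i}$. Consider Laurent polynomials
$$f_i(z)=\sum_{s\in\mathcal V}c_{is}z^s,\qquad\sum_{s}c_{is}=0,\qquad i=1,\dots,m.$$
Choose their complex coefficients so that the following two properties hold.

1. For each face $F$ with $\dim F<m$, the linear forms $\sum_{s\in\mathcal V\cap F}c_{is}w_s$ have no common zero on the closure of $\{[z^s]_{s\in\mathcal V\cap F}:z\in(\mathbb C^*)^d\}$ in projective space.
2. For all linearly independent $u_1,\dots,u_k\in\mathbb Z^d$, the vectors $u_j$ and the vectors $\sum_sc_{is}s$ together form a basis of $\mathbb C^d$.

In property 1, the closure is a projective variety of dimension $\dim F<m$, and the coefficients on a proper face are unconstrained. In property 2, the vectors $\sum_s c_{is}s$ can be prescribed arbitrarily, because $Q$ has nonempty interior. So each of these countably many requirements fails only on a proper algebraic subset of the coefficients, and a choice exists.

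Let $\mathcal X=\{z\in(\mathbb C^*)^d:f_1(z)=\dots=f_m(z)=0\}$. For finite $A\subset\mathbb Z^d$, let $\mathcal L(A)$ be the span of the functions $z^x$, $x\in A$, on $\mathcal X$. The product of two spaces of functions means the span of their products.

By property 2, the functions $f_i$ and $z^{u_j}$ are local coordinates at $(1,\dots,1)\in\mathcal X$. Hence the monomials $z^x$ with $x$ in a coset of $\sum_j\mathbb Zu_j$ are linearly independent on $\mathcal X$. The lattice points of $\Pi$ lie in such a coset, so
$$\dim\mathcal L(\Lambda)\ge|\Lambda\cap\Pi|.\tag{5}$$

**Lemma 5.** *There is a finite-dimensional space $\mathcal B$ of functions on $\mathcal X$, containing $1$, such that $\mathcal B\subset\mathcal L(O)\mathcal B$ for every one-set $O$ of $\widetilde D$.*

*Proof.* Fix $O$. We first show that the origin of $\mathbb C^O$ is not in the closure of the image of $\mathcal X$ under $z\mapsto(z^y)_{y\in O}$.

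Otherwise there are points $\zeta_n\in\mathcal X$ such that the vectors $q_n=(\log|\zeta_{n,i}|)_{i\le d}$ satisfy $\langle q_n,y\rangle\to-\infty$ for all $y\in O$. Along a subsequence, $q_n/|q_n|\to p$. Then $\max_{y\in O}\langle p,y\rangle\le0$, so $\widetilde V(p)\ge0$. By (3), the face $F$ maximizing $\langle p,\cdot\rangle$ has dimension less than $m$.

Divide the equations $f_i(\zeta_n)=0$ by $\max_{s\in\mathcal V\cap F}|\zeta_n^s|$. The terms with $s\notin F$ tend to zero. A limit point of the remaining normalized monomials contradicts property 1.

The image of $\mathcal X$ is constructible, and a constructible subset of $\mathbb C^O$ has the same closure in the Zariski and usual topologies [Mu, I.8 and I.10]. So some polynomial with constant term 1 vanishes on this image. With $\mathcal L=\mathcal L(O)$, this means that $1\in\mathcal L+\dots+\mathcal L^n$ for some $n$. Therefore
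$$\mathcal B_O:=\mathbb C+\mathcal L+\dots+\mathcal L^{n-1}\subset\mathcal L\,\mathcal B_O .$$
Take for $\mathcal B$ the product of the spaces $\mathcal B_O$. ∎

Define $\operatorname{rk}(A)=\dim(\mathcal L(A)\mathcal B)$. This function is monotonic and subadditive, and $\operatorname{rk}(A)\le|A|\dim\mathcal B$. If $x+O\subset A$, then
$$z^x\mathcal B\subset z^x\mathcal L(O)\mathcal B\subset\mathcal L(A)\mathcal B .$$
Hence $\operatorname{rk}(\widetilde D(A))\le\operatorname{rk}(A)$. By (4) and (5),
$$|\Lambda\cap\Pi|\le\operatorname{rk}(A_0)\le\dim\mathcal B\,\sum_j|\widetilde X_j|\le C|X|.$$
So $N_M(\Lambda)\ge c|\Lambda\cap\Pi|$, and Theorem 1 gives (a). ∎

### 4.3 A growing polytope

We prove (b). Instead of placing all errors at one time, as in [FT], we follow the low-dimensional faces of a growing polytope.

Choose $\eta>0$ with $V(p)\ge\langle a,p\rangle+3\eta$ for all unit vectors $p\in S_{d-k}(Q)$. Shrink $Q$ so that it lies in the Euclidean ball of radius $\eta$ about $0$. For a large constant $L$, put
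$$Q_t=t(a+Q),\qquad A_t=\{x\in\mathbb Z^d:\operatorname{dist}(x,Q_t)\le L\}.$$

Let $t\ge1$ and $x\in A_t$. Let $q$ be the point of $Q_t$ nearest to $x$, and let $h=|x-q|$. Suppose that $q$ lies on no face of dimension less than $k$. We claim that $x\in D(A_{t-1})$.

The point $q'=(1-1/t)q$ lies in $Q_{t-1}$, and $q-q'=a+b$ with $|b|\le\eta$. Let $C_1$ be a uniform bound on $|y+a+b|$ for $y\in\mathcal U$. If $h\le L-C_1$, then $x+\mathcal U\subset A_{t-1}$.

Otherwise $p=(x-q)/h$ is maximized over $Q_t$ at $q$, so $p\in S_{d-k}(Q)$. Choose a one-set $O$ with $\max_{y\in O}\langle p,y\rangle=-V(p)$. For $y\in O$ we have $\langle p,y+a+b\rangle\le-2\eta$. Thus, if $L$ is large,
$$|x+y-q'|^2\le h^2-4\eta h+C_1^2\le L^2 .$$
This proves the claim.

It follows that $|A_t\setminus D(A_{t-1})|\le Ct^{k-1}$. So $O(T^k)$ errors fill $A_T$ at time $T$. For $T$ a large multiple of $R$, the set $A_T$ contains a translate of $B_R$. ∎

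## 5. Proof of Theorem 3

The noise is now totally asymmetric. It suffices to treat large $R$. The lower bound for type I is Theorem 2(c), and the upper bound for type III follows from (1).

We record one fact for the case $\Sigma=\{a\}$. The function $V$ is linear on each cone of a finite fan, so $\Sigma$ is defined by finitely many inequalities $\langle a',p\rangle\ge V(p)$ in the variable $a'$. Those that are tight at $a$ must pin it down. Hence **finitely many marginal vectors positively span $\mathbb R^d$.** Also, $a$ is rational, since $\Sigma$ is an intersection of lattice polytopes.

### 5.1 Type I

If $\Sigma=\varnothing$, use Lemma 1, Theorem 2(b) with $k=d-1$, and (1).

Otherwise we let the noise move one facet of a simplex. Choose a generic $p_0$ in the interior of the marginal set. Near $p_0$, the function $V$ equals $-\langle\cdot,y\rangle$ for some $y\in\mathcal U$, so $a=-y\in\mathbb Z^d$. Replacing $\mathcal U$ with $\mathcal U+a$ does not change the law of $[E]_0$, so we may assume $a=0$.

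After rescaling $p_0$, there is a one-set $O_0$ whose nonzero elements satisfy $\langle p_0,y\rangle\le-1$. By Carathéodory's theorem and genericity, $-p_0$ is a combination, with positive coefficients, of independent marginal vectors $p_1,\dots,p_d$. For $0<\eta<1$, consider the simplices
$$\Delta_t=\{x:\langle p_0,x\rangle\le\eta t,\ \ \langle p_i,x\rangle\le0\ \text{for }i=1,\dots,d\}.$$

For $x\in\Delta_t$, let $r$ be the distance from $x$ to the faces of codimension 2. All facet hyperplanes but at most one are at distance at least $c_1r$ from $x$, where $c_1$ does not depend on $\eta$ or $t$. Put $n=\lfloor\theta r\rfloor$. Take $\theta$ so small that $n\le t$ and that $n$ steps in $\mathcal U$ move a distance less than $c_1r$. Fix a large $L\ge1/\theta$.

For $0\le t\le T$ and $x\in\Delta_t\cap\mathbb Z^d$, define an increasing event $G(x,t)$ as follows.

- If $r\le L$, it is the event $(x,t)\in E$.
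- If $r>L$, it is the event that $E$ meets every path from $(x,t)$ that has $n$ steps in $O_0\times\{-1\}$, at most $\eta n$ of which are nonzero in space.

In the second case, if $\eta$ is small enough in terms of $\epsilon$,
$$\mathbb P(G(x,t)^c)\le(1-\epsilon)^n\,\eta^{-\eta n}(1+\eta|\mathcal U|)^n\le(1-\epsilon)^{n/2}.$$
At each time, at most $C(r+1)^2T^{d-2}$ points of $\Delta_t$ are within distance $r$ of the faces of codimension 2. By Harris's inequality, all the events $G(x,t)$ hold together with probability at least $e^{-CT^{d-1}}$.

On this event we show by induction on $t$ that $\Delta_t\cap\mathbb Z^d\subset[E]_t$. Only points with $r>L$ need an argument.

If $x\in\Delta_{t-1}$, at most one inequality of $\Delta_{t-1}$ can fail on $x+\mathcal U$, say the one with normal $p_i$. Since $V(p_i)=0$, some one-set $O$ has $\langle p_i,y\rangle\le0$ for all $y\in O$. Then $x+O\subset\Delta_{t-1}$.

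If $x\notin\Delta_{t-1}$, the nearby hyperplane is that of $p_0$, and the others are at distance at least $c_1r$. Suppose $(x,t)\notin[E]$. Then some path of $n$ steps in $O_0\times\{-1\}$ from $(x,t)$ avoids $[E]$. Its endpoint $x'$ lies outside $\Delta_{t-n}$, so
$$\langle p_0,x'\rangle>\eta(t-n)\ge\langle p_0,x\rangle-\eta n .$$
Fewer than $\eta n$ of its steps are nonzero in space, which contradicts $G(x,t)$.

Taking $T$ to be a large multiple of $R$ gives $I_\epsilon(B_R)\le CR^{d-1}$. ∎

### 5.2 Type II: upper bound

Let $p_1,\dots,p_m$ be marginal vectors that positively span $\mathbb R^d$. An *island* is a translate of a positive multiple of the polytope $\{x:\langle p_i,x\rangle\ge-1\ \forall i\}$. Fix $L>\operatorname{diam}\mathcal U$.

Suppose that the zeros lie in islands $\Gamma_j$ at mutual distance at least $L$. One step later, they lie in the islands $\Gamma_j+a$. Indeed, $x+\mathcal U$ meets at most one $\Gamma_j$. If $x\notin\Gamma_j+a$, then $x$ violates the inequality with some normal $p_i$. A one-set $O$ with $\max_{y\in O}\langle p_i,y\rangle=-\langle a,p_i\rangle$ then has $x+O$ disjoint from $\Gamma_j$.

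**Lemma 6.** *There are $C$ and $\delta'>0$ such that each cube $[0,2^n)^d$ contains islands covering all but $C2^{n(d-\delta')}$ of its lattice points. The islands are at distance at least $L$ from each other and from the complement of the cube.*

*Proof.* Let $f(n)$ be the least possible number of uncovered points. Fix an island $\Gamma\subset[1/4,3/4]^d$. Let $\nu_j$ count the maximal half-open dyadic subcubes of $[0,1)^d$ that are disjoint from $\Gamma$ and have side $2^{-j}$. The parent of each one meets $\partial\Gamma$, so $\nu_j\le C2^{j(d-1)}$. Moreover $\sum_j\nu_j2^{-jd}<1$. Hence $\sum_j\nu_j2^{-j(d-\delta')}<1$ for some $\delta'\in(0,1)$.

For $2^n\ge4L$, place the island $2^n\Gamma$ and pack the dilated subcubes optimally. This gives
$$f(n)\le\sum_{j=1}^n\nu_jf(n-j)+C2^{n(d-1)} .$$
The lemma follows by induction. ∎

Take $n$ maximal with $\epsilon^{2^{nd}}\ge R^{-1/2}$, so that $2^n\asymp(\log R)^{1/d}$. Repeat the packing periodically. At time $-R$, require errors at all uncovered points of $B_{(\rho+1)R}$. The states in $B_R$ at time $0$ are then the same as if all uncovered points were errors.

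At each later step, an island is entirely covered by errors with probability at least $R^{-1/2}$, and it can then be discarded. It survives $R$ steps with probability at most $e^{-\sqrt R}$. Only $O(R^d)$ islands can meet $B_R$ at time $0$. Hence, for large $R$,
$$I_\epsilon(B_R)\le CR^d2^{-n\delta'}\le CR^d(\log R)^{-\delta'/d}.\qquad∎$$

### 5.3 Moving windows and type III

The lower bounds for types II and III use a convex body of the kind found in Toom's proof of the erosion theorem:
$$W=[0,1]^d-d\sum_O\operatorname{conv}O .$$
By Carathéodory's theorem, $(d+1)\operatorname{conv}O=d\operatorname{conv}O+O$. It follows that $W+a\subset W-O$ for every $a\in\Sigma$ and every one-set $O$.

Let $E^T$ be the set of errors later than time $-T$. For $w\in\mathbb R^d$, call $(w,t)$ *hit* if $w+W$ meets $E_t$. Call it *dirty* if $w+W$ meets $[E^T]_t$.

**Lemma 7.** *Suppose $(w,t)$ is dirty and not hit. Then $(w-a,t-1)$ is dirty for every $a\in\Sigma$. Also, every zero-set contains some $y$ such that $(w+y,t-1)$ is dirty.*

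*Proof.* There are $x\in w+W$ and a one-set $O$ with $x+O\subset[E^T]_{t-1}$. The first claim follows from $W+a\subset W-O$. The second holds because $O$ meets every zero-set. ∎

No point is dirty at times $t\le-T$. If $B_R\subset[E^T]_0$, then $(w,0)$ is dirty whenever $w+W\subset[-R,R]^d$.

Below we record the hit points of a moving lattice. Each is hit with probability at most $C\epsilon$, and each window overlaps boundedly many others. So these points form an $\epsilon'$-noise $E'$, with $\epsilon'\to0$ as $\epsilon\to0$.

For type III we make the standard comparison with oriented percolation. Take $a\ne a'$ in $\Sigma$. Index the windows $(w_0+ta+j(a'-a),t)$ by $(j,t)\in\mathbb Z^2$. By Lemma 7, if $(j,t)$ is dirty and not hit, then $(j,t-1)$ and $(j-1,t-1)$ are dirty. So the dirty points lie in $[E']$ for the one-dimensional eroder $\omega_0\wedge\omega_{-1}$.

By Theorem 2(a), the set $[E']_0$ contains $cR$ given consecutive points with probability at most $e^{-c'R}$. This event depends only on the errors with $x\in w_0+ta+\mathbb R(a'-a)+W$. We can choose $cR^{d-1}$ values of $w_0$ near the center of $B_R$ for which these regions are disjoint. Multiplying the probabilities and letting $T\to\infty$ gives $I_\epsilon(B_R)\ge cR^d$. ∎

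### 5.4 Type II: lower bound

We show that a suitable region of zeros of diameter $\ell$ survives for a time exponential in $\ell$.

**The region.** Choose an integer $q\ge1$ with $qa\in\mathbb Z^d$. We work on the lattice $\mathbb L=q^{-1}\mathbb Z^d$. Put $\mathcal U'=(\mathcal U+a)\setminus\{0\}$ and
$$\Omega=\sum_{u\in\mathcal U'\cup\{e_1,\dots,e_d\}}[-u,u].$$
Call $p$ *regular* if it is not marginal and is not orthogonal to any of these generators. For type II, regular vectors are dense. For regular $p$, put $Z_p=\{u\in\mathcal U':\langle p,u\rangle>0\}$. Since $V(p)<\langle a,p\rangle$, the set $Z_p-a$ is a zero-set. The finitely many rules
$$\varphi_p=\omega_0\wedge\bigvee_{u\in Z_p}\omega_u$$
on $\mathbb L$ are eroders, because their zero-sets $\{0\}$ and $Z_p$ have disjoint convex hulls. We give them all the neighborhood $\mathcal U'\cup\{0\}$.

Let $x\in\Omega$, and let $x^*$ be a vertex of the smallest face containing $x$. Choose a regular $p$ that is minimized over $\Omega$ only at $x^*$. Then $x^*+u\in\Omega$ for all $u\in Z_p$. So each such $u$ points weakly inward with respect to every facet through $x$.

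By compactness there is $\theta>0$ with the following property. For large $\ell$, each $j\in\ell\Omega$ has a regular $p$ such that
$$j'+Z_p\subset\ell\Omega\quad\text{whenever }j'\in\ell\Omega\text{ and }|j'-j|\le\theta\ell.\tag{6}$$

**The process in one tube.** Index the windows $(w_0+ta+j,t)$ by $(j,t)$. Define a subset $\Xi$ of $(\ell\Omega\cap\mathbb L)\times\{-T+1,\dots,0\}$ by induction on time. A point $(j,t)$ belongs to $\Xi$ if it is hit. It also belongs to $\Xi$ if both of the following hold:

- $j\in\Xi_{t-1}$;
- $j+Z_p$ meets $\Xi_{t-1}$ for every regular $p$ with $j+Z_p\subset\ell\Omega$.

By Lemma 7, $\Xi$ contains all the dirty points of this tube. It depends only on the errors with $x\in w_0+ta+\ell\Omega+W$.

A *thread* is a path in $\Xi$ with spatial steps in $\mathcal U'\cup\{0\}$. Let $n=\lfloor\theta'\ell\rfloor$, with $\theta'$ so small that $n$ steps move a distance at most $\min(\theta,1/4)\,\ell$.

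Suppose that no thread of $n+1$ steps starts at $v=(j,t)$, and let $p$ satisfy (6). Then every point on a thread from $v$ belongs to $[E']$ for the rule $\varphi_p$. This follows by induction on time. Indeed, such a point is either hit, or has the two predecessors required by $\varphi_p$, and these again lie on threads from $v$.

If a thread of $n$ steps exists, choose one with the earliest starting point $v$. No thread of $n+1$ steps starts at $v$, so the chosen thread lies in $[E']$ for $\varphi_p$. By (2), a thread of $n$ steps therefore exists with probability at most $CT\ell^d2^{-n}$.

Now suppose there is no such thread and that $\Xi_0=\ell\Omega\cap\mathbb L$. Near the center of $\ell\Omega$, any fixed regular $p$ can be used in the argument above. So $n$ fixed aligned points near the center all lie in $[E']_0$ for that rule $\varphi_p$. By Theorem 2(a) with $k=1$, this has probability at most $2^{-n}$ for small $\epsilon$. Altogether,
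$$\mathbb P(\Xi_0=\ell\Omega\cap\mathbb L)\le CT\ell^d2^{-n}.\tag{7}$$

**Final estimates.** Take $T=R^d$ and $\ell=C'\log R$, with $C'$ so large that (7) is at most $1/R$. There are $c(R/\ell)^d$ disjoint tubes whose sections at time $0$ lie in $[-R,R]^d$. Their events are independent.

If a point $v$ at time $0$ lies in $[E]\setminus[E^T]$, it is not an error, and one of its predecessors also lies in $[E]\setminus[E^T]$. Iterating gives a path of $T$ steps in $[E]$ starting from $v$. So (2) yields
$$\mathbb P(B_R\subset[E]_0)\le R^{-c(R/\ell)^d}+|B_R|\,2^{-R^d}\le\exp\Big(-\frac{c'R^d}{(\log R)^{d-1}}\Big).$$
This completes the proof of Theorem 3. ∎

## Conclusion

### Original results and contribution

The planar result of [Po] now holds in a sharp form. Its hypotheses of connectedness, of erosion of zeros and on opposite fronts are replaced by an exact criterion for order $R$. Under that criterion, the order is known for every finite set.

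In higher dimensions, Theorem 1 and the rank of Section 4.2 give bounds beyond the diameter. Theorem 3 identifies exactly which eroders have volume order, and shows that no power strictly between $R^{d-1}$ and $R^d$ occurs.

### Open questions

- The natural goal is the order of $I_\epsilon(B_R)$ for every eroder in every dimension, and we have not reached it for $d\ge3$. For a rule symmetric in the two states, $(\mathrm R_k)$ and $(\mathrm A_k)$ are equivalent. The two halves of Theorem 2 can then match only if $d=2k$. In particular, for symmetric eroders on $\mathbb Z^3$ we prove only $cR\le I_\epsilon(B_R)\le CR^2$. Does the exponent always exist, and is it always an integer?
- What is the power of the logarithm for type II? Example 4 shows that our lower bound can be attained in the plane.
- Do the lower bounds on $I_\epsilon$ persist up to the critical value of the noise?
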